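# Maximizing cycles of every length in $K_r$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidický and Murphy proved that for $k\ge3$ and large $n$, the Turán graph $T_k(n)$ has the most five-cycles among $K_{k+1}$-free graphs of order $n$. We prove this for all cycle lengths at once. There is an absolute constant $n_0$ such that, for all $k\ge 3$, $n\ge n_0$ and $3\le \ell\le n$, the Turán graph is the unique $K_{k+1}$-free graph of order $n$ with the most copies of $C_\ell$. We also show that $T_k(n)$ uniquely maximizes the number of copies of any graph $H$ of maximum degree $\Delta\geq1$ whenever $k\ge50\Delta$ and $n\ge v(H)$. This bound on $k$ is optimal up to the constant factor.

## 1 Introduction

Graphs are finite and simple. We write $\nu(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\mathrm{ex}(n,H,F)$ for the maximum of $\nu(H,G)$ over $F$-free graphs $G$ of order $n$. The Turán graph $T_k(n)$ is the complete $k$-partite graph of order $n$ whose part sizes differ by at most one. An edge of $F$ is *critical* if deleting it lowers $\chi(F)$.

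Turán's theorem says that $T_k(n)$ attains $\mathrm{ex}(n,K_2,K_{k+1})$. Zykov [23] extended this from edges to cliques, and Győri, Pach and Simonovits [10] treated $C_4$, among other graphs. The general function was introduced by Alon and Shikhelman [1]. For five-cycles in triangle-free graphs, the asymptotic answer was found by Grzesik [9] and by Hatami, Hladký, Král', Norin and Razborov [11]. Larger forbidden cliques were handled with flag algebras.

**Theorem 1.1** (Lidický and Murphy [12]). *For $k\ge3$ and sufficiently large $n$, the unique graph attaining $\mathrm{ex}(n,C_5,K_{k+1})$ is $T_k(n)$.*

Gerbner [7] showed that the Turán graph is also extremal for every fixed path. Morrison, Roberts and Scott [14] showed that it maximizes the *total* number of cycles in large $F$-free graphs, when $F$ has a critical edge and $\chi(F)=k+1$. We know of no earlier result that covers all $k\ge3$ for a single length $\ell\ge6$.

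More is known when $k$ is large compared with $H$. Morrison, Nir, Norin, Rzążewski and Wesolek [13] proved that $T_k(n)$ attains $\mathrm{ex}(n,H,K_{k+1})$ when $k\ge300v(H)^9$. For large $n$, Wang, Kang and Zhao [19] lowered this to $k\ge168e(H)$, and Zhao, Kang and Wang [22] to $k\ge Cv(H)$ for an absolute constant $C$. For all $n$, Yang [21] obtained $k\ge40v(H)^3$. For $H=C_\ell$, each of these conditions requires $k$ to grow with $\ell$.

Put
$$\mathrm{OPT}_k(C_\ell)=\lim_{n\to\infty}\mathrm{ex}(n,C_\ell,K_{k+1})\binom n\ell^{-1},\qquad \tau_\ell=\frac{(k-1)^\ell+(-1)^\ell(k-1)}{k^\ell}.$$
For $\ell\geq3$, the number $\tau_\ell$ is the probability that a uniformly random $k$-coloring of $C_\ell$ is proper. Our main result follows.

**Theorem 1.2.** *Let $k\ge3$.*

*(i) For every $\ell\ge3$, we have $\mathrm{OPT}_k(C_\ell)=\frac12(\ell-1)!\,\tau_\ell$.*

*(ii) Let $F$ have a critical edge and $\chi(F)=k+1$. There is $n_0(F)$ such that, for all $n\ge n_0(F)$ and all $3\le\ell\le n$, the unique graph attaining $\mathrm{ex}(n,C_\ell,F)$ is $T_k(n)$.*

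The threshold does not depend on $\ell$, so Hamilton cycles are included. Summing over $\ell$ recovers the theorem of [14] for $k\ge3$. The hypothesis $k\geq3$ is needed, since $T_2(n)$ has no odd cycles.

Our second result places no condition on $n$ beyond the trivial one.

**Theorem 1.3.** *Let $H$ be a graph with maximum degree $\Delta\ge1$, and let $k\ge50\Delta$. For every $n\ge v(H)$, the unique graph attaining $\mathrm{ex}(n,H,K_{k+1})$ is $T_k(n)$.*

Applying Theorem 1.2 for $k\le99$ and Theorem 1.3 for $k\ge100$ gives the following.

**Corollary 1.4.** *There is an absolute constant $n_0$ such that $T_k(n)$ is the unique graph attaining $\mathrm{ex}(n,C_\ell,K_{k+1})$ whenever $k\ge3$, $3\le \ell\le n$, and either $n\ge n_0$ or $k\ge100$.*

Section 2 proves Theorem 1.2(i). Section 3 proves a stability lemma that is uniform in $\ell$, and Section 4 derives Theorem 1.2(ii) from it. Section 5 proves Theorem 1.3 and is independent of Sections 2–4. We close with the questions that remain open.

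### 1.1 Tools

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A$ of $G$. Besides Turán's theorem, we use the following results.

**Theorem 1.5** (Wilf [20], Nikiforov [16]). *If $G$ is $K_{k+1}$-free of order $n$, then $\lambda(G)\le(1-\frac1k)n$ and $\lambda(G)^2\le2(1-\frac1k)e(G)$.*

**Theorem 1.6** (Erdős, Frankl and Rödl [4]). *If $\chi(F)=k+1$, then every $F$-free graph of order $n$ can be made $K_{k+1}$-free by deleting $o(n^2)$ edges.*

**Theorem 1.7** (Erdős and Simonovits, see [18]). *A $K_{k+1}$-free graph of order $n$ with $e(T_k(n))-o(n^2)$ edges can be turned into $T_k(n)$ by changing $o(n^2)$ pairs.*

For graphs $H$ and $J$ of the same order, an *embedding* is a bijection $V(H)\to V(J)$ that takes edges to edges. Let $\mathrm{emb}(H,J)$ be the number of embeddings. A smaller graph $H$ is first padded with isolated vertices. Then $\mathrm{emb}(H,J)$ is $\nu(H,J)$ times a factor depending only on $H$ and the order of $J$. We write $(n)_t=n(n-1)\cdots(n-t+1)$.

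## 2 Proof of Theorem 1.2(i)

For $G$ of order $n$, let $t_j(G)=\operatorname{tr}(A^j)/n^j$. Thus $t_2(G)=2e(G)/n^2$ and $\tau_2=1-1/k$. We prove the upper bound in a form that also gives stability.

**Proposition 2.1.** *For all $k,\ell\ge3$ there is $\eta>0$ such that every $K_{k+1}$-free graph $G$ satisfies*
$$t_\ell(G)\le\tau_\ell-\eta\,(\tau_2-t_2(G)).$$

**Proof.** *Case 1: $\ell=3$ or $\ell$ is even.* We shift weights in the manner of Motzkin and Straus [15]. For a probability vector $x$ on $V(G)$, let $X=\operatorname{diag}(x)$ and
$$f(x)=\operatorname{tr}\big((AX)^\ell\big)-\eta\,x^{T}Ax.$$
At the uniform vector, $f$ equals $t_\ell(G)-\eta t_2(G)$.

Let $u,v$ be distinct non-adjacent vertices. We claim that $f$ is convex in the direction $e_u-e_v$. The term $x^TAx$ is linear in this direction. With $E=\operatorname{diag}(e_u-e_v)$, the second derivative of the trace is
$$\ell\sum_{i=1}^{\ell-1}\operatorname{tr}\big((AX)^{i-1}AE\,(AX)^{\ell-1-i}AE\big).$$
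The terms $i=1$ and $i=\ell-1$ vanish because $EAE=0$. This settles $\ell=3$.

For even $\ell$, put $R=X^{1/2}AX^{1/2}$ and $Q=X^{1/2}AEAX^{1/2}$. Work in an orthonormal eigenbasis of $R$, with eigenvalues $\mu_a$. The remaining terms sum to
$$\sum_{j=0}^{\ell-4}\operatorname{tr}(R^jQR^{\ell-4-j}Q)=\sum_{a,b}Q_{ab}^2\sum_{j=0}^{\ell-4}\mu_a^j\mu_b^{\ell-4-j}.$$
The inner sum is a difference quotient, or a derivative, of the increasing function $y^{\ell-3}$. It is therefore nonnegative, which proves the claim.

Hence a maximizer of $f$ with minimal support is supported on a clique. It remains to show that, for small $\eta$, the function
$$g(x)-\eta\Big(1-\sum_i x_i^2\Big)$$
on probability vectors in $\mathbb R^k$ is maximized at the uniform vector. Here $g(x)$ is the probability that coloring the vertices of $C_\ell$ independently according to $x$ gives a proper coloring.

We use the two-color argument of Fadnavis [5]. Fix $\sigma=x_i+x_j$ and all other coordinates, and put $\pi=x_ix_j$. The vertices colored $i$ or $j$ induce disjoint paths or the whole cycle. A path with $2r$ vertices contributes a factor $2\pi^r$, and a path with $2r+1$ vertices contributes $\sigma\pi^r$. The whole cycle contributes $2\pi^{\ell/2}$ if $\ell$ is even and $0$ otherwise. So $g$ is a polynomial in $\pi$ with nonnegative coefficients.

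This polynomial is nonconstant if $g(x)>0$ and $\sigma>0$. Indeed, some proper coloring that uses only $i$, $j$ and colors in the support of $x$ has an edge colored $i,j$. It follows that the uniform vector is the only maximizer of $g$. It also follows that $\partial g/\partial\pi\ge c_0>0$ for all pairs $i,j$ in a neighborhood of that vector.

For small $\eta<c_0/2$, compactness puts every maximizer of $g-\eta(1-\sum x_i^2)$ in this neighborhood. Since $1-\sum x_i^2$ equals $2\pi$ plus a constant, such a maximizer cannot have $x_i\ne x_j$. This completes Case 1.

*Case 2: $\ell\ge5$ is odd.* Put $m=\ell-2$ and
$$c=\frac{(k-1)^m-mk+1}{k^2},\qquad q(y)=my+m-1+c(y+1)^2.$$
Since $k,m\ge3$, we have $c\ge0$. Also $q(-1)=(-1)^m$ and $q(k-1)=(k-1)^m$.

We claim that $y^m\le q(y)$ for all $y\le k-1$. For $y\le0$, the function $y^m$ is concave, so it lies below its tangent $my+m-1$ at $-1$. For $y>0$, the ratio $q(y)/y^m$ is decreasing, and it equals $1$ at $y=k-1$.

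By Theorem 1.5, all eigenvalues of $kA/n$ are at most $k-1$. Summing $y^\ell\le y^2q(y)$ over them gives
$$k^\ell t_\ell(G)\le(m-1+c)k^2t_2(G)+(m+2c)k^3t_3(G)+ck^4t_4(G).$$
Equality holds when each $t_j(G)$ is replaced by $\tau_j$, since $k^j\tau_j=(k-1)^j+(k-1)(-1)^j$. Case 1 and Turán's theorem give $t_3(G)\le\tau_3$ and $t_4(G)\le\tau_4$. So we may take $\eta=(m-1+c)k^{2-\ell}$. ∎

The non-strict part of the next lemma is due to Morrison, Roberts and Scott [14]. We give a short proof because we need strictness.

**Lemma 2.2.** *Let $K$ be a complete multipartite graph with two parts of sizes $a\ge c+2$ and $c\geq0$. Moving a vertex from the larger to the smaller part does not decrease $\nu(C_\ell,K)$. It increases $\nu(C_\ell,K)$ if some $\ell$-cycle uses an edge between the two parts.*

**Proof.** Let $H$ be the padded cycle. Fix the set $U\subseteq V(H)$ mapped to the two parts, and fix the embedding of $H-U$. We may assume that $H[U]$ is bipartite, with $r$ components of even order and $t$ of odd order. Each component is a path or an even cycle.

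With $d=a-c$, the number of ways to embed $H[U]$ is $a!\,c!\,2^r\binom{t}{(t+d)/2}$. If this number is nonzero, the move multiplies it by
$$\frac{c+1}{a}\cdot\frac{t+d}{t-d+2}.$$
The second factor is strictly decreasing in $t$, and it equals $a/(c+1)$ at $t=a+c$. Finally, $t\le a+c$, with strict inequality if $H[U]$ has an edge. ∎

**Proof of Theorem 1.2(i).** By Lemma 2.2, $T_k(n)$ has at least as many $\ell$-cycles as any complete $k$-partite graph of order $n$. Averaging over a random assignment of vertices to $k$ parts gives
$$2\ell\,\nu(C_\ell,T_k(n))\ge\tau_\ell\,(n)_\ell\qquad(3\le\ell\le n).\tag{1}$$
Conversely, Proposition 2.1 and Turán's theorem give $2\ell\,\nu(C_\ell,G)\le n^\ell t_\ell(G)\le\tau_\ell n^\ell$ for every $K_{k+1}$-free $G$. ∎

## 3 Stability

In this section and the next, $k\ge3$ and $F$ are fixed as in Theorem 1.2(ii). Asymptotic notation refers to a sequence of graphs whose order $n$ tends to infinity. The length $\ell=\ell(n)\in[3,n]$ is arbitrary.

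**Lemma 3.1** (Stability Lemma). *If $G$ is $F$-free and $\nu(C_\ell,G)\ge\nu(C_\ell,T_k(n))$, then $G$ can be turned into $T_k(n)$ by changing $o(n^2)$ pairs.*

**Proof.** Use Theorem 1.6 to obtain a $K_{k+1}$-free graph $G'$ by deleting $o(n^2)$ edges. Put $\rho=\tau_2$. By Theorem 1.7, it suffices to show that $t_2(G')\to\rho$. Suppose not. Pass to a subsequence on which $\rho-t_2(G')$ is bounded below by a positive constant, and on which $\ell$ is constant or tends to infinity.

If $\ell$ is constant, then (1) gives $t_\ell(G')\ge\tau_\ell-o(1)$. This contradicts Proposition 2.1.

Suppose that $\ell\to\infty$. By Theorem 1.5, $\lambda(G')\le(\rho-\gamma)n$ for some fixed $\gamma\in(0,1/2)$. The deleted edges form a graph with spectral radius $o(n)$. Hence, uniformly over $U\subseteq V(G)$,
$$\lambda(G[U])\le\min\{\rho|U|,(\rho-\gamma)n\}+o(n).\tag{2}$$

Fix an integer $t\ge2$ and a real $\beta\in(0,1/2)$. Choose a uniformly random sequence of $\ell$ distinct vertices, and reveal it in blocks of $t$ terms. Suppose that $U$ is the set of unused vertices before some block, and that $|U|\ge\beta n$. The conditional probability that the block forms a path is at most
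$$\frac{|U|\,\lambda(G[U])^{t-1}}{(|U|)_t}=(1+o(1))\left(\frac{\lambda(G[U])}{|U|}\right)^{t-1}.$$

For blocks within the first $\gamma\ell$ positions, (2) bounds the ratio in parentheses by $\rho'+o(1)$, where $\rho'=(\rho-\gamma)/(1-\gamma)<\rho$. For the other blocks within the first $(1-\beta)\ell$ positions, it bounds the ratio by $\rho+o(1)$. So the probability $p$ that the whole sequence is a path satisfies
$$p^{1/\ell}\le\big(\rho'^{\,\gamma}\rho^{1-\beta-\gamma}\big)^{1-1/t}+o(1).$$
For large $t$ and small $\beta$, the constant on the right is less than $\rho$. But (1) gives $p\ge\tau_\ell\ge\frac34\rho^\ell$, a contradiction. ∎

## 4 Exact Result

We first show that, in a graph close to $T_k(n)$, all edges lie in comparably many $\ell$-cycles. We then clean up the exceptional vertices of an extremal graph, following the stability method of [18] as used in [12].

Put $\varepsilon=1/(1000k)$. Call a graph $J$ of order $n$ *near-Turán* if it has a vertex partition $X_1,\dots,X_k$ and a vertex set $B$ with these properties:

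- every part has size within $\varepsilon n$ of $n/k$;
- every vertex has at most $\varepsilon n$ non-neighbors outside its own part;
- $|B|\le\varepsilon n$, and every edge inside a part meets $B$.

**Lemma 4.1.** *There is a constant $C$ such that the following holds for large $n$ and all $3\le\ell\le n$. If $J$ is near-Turán and contains an $\ell$-cycle, then the proportion of its $\ell$-cycles through any given edge is between $\ell/(Cn^2)$ and $C\ell/n^2$.*

**Proof.** Let $w(x,y)$ be the number of $\ell$-vertex paths from $x$ to $y$. It suffices to show that
$$w(x,x')=O(w(x,y))\quad\text{for all distinct }x,x',y,\tag{3}$$
with an absolute implied constant. Indeed, two applications of (3) compare any two pairs. Moreover, $\sum_{xy\in E(J)}w(x,y)=\ell\,\nu(C_\ell,J)$ and $n^2/4\le e(J)\le n^2/2$.

We prove (3) with Pósa-type rotations. A *broken path* is a sequence $S$ of $\ell$ distinct vertices from $x$ to $y$, with a marked ordered pair $(p,q)$ of consecutive terms, such that:

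- $q$ is not an end of $S$;
- one of $p,q$ belongs to $\{x',y\}$;
- all unmarked consecutive pairs are edges.

The paths from $x$ to $x'$ inject into the broken paths. If such a path has the form $x\dots y^-y\dots x'$, replace it by $x\dots y^-x'\dots y$ and mark $(y^-,x')$. If it avoids $y$, replace $x'$ by $y$, and take $p=y$ and $q$ the preceding term. So it suffices to show that there are $O(w(x,y))$ broken paths.

Given a broken path, let $q'$ be the term next to $q$ other than $p$, and let $W=V(J)\setminus S$. For a set $Y$, let $\bar d_Y(v)$ count the vertices of $Y$ not adjacent to $v$, including $v$ itself if $v\in Y$. We have $\bar d_{V(J)}(v)\le(1/k+2\varepsilon)n\le0.34n$. Each of the following *repairs* produces an $\ell$-vertex path from $x$ to $y$.

1. Replace $q$ by a vertex of $W$ adjacent to both $p$ and $q'$.
2. Read $S$ in the direction in which $q$ follows $p$. Take another consecutive pair $(z,z^+)$ such that $pz$ and $qz^+$ are edges, and reverse the segment between the two pairs.

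The number of repairs is at least
$$\big(|W|-\bar d_W(p)-\bar d_W(q')\big)+\big(\ell-2-\bar d_S(p)-\bar d_S(q)\big)\ge0.66n-2-\bar d_S(q)-\bar d_W(q').$$

A given path results from only $O(n)$ repairs. For the first kind, either the removed vertex is in $\{x',y\}$ or its position is next to $x'$ or $y$. For the second kind, one of the two cuts is next to $x'$ or $y$. In each case only one choice with up to $n$ options remains.

Call a broken path *good* if $\bar d_S(q)+\bar d_W(q')\le0.65n$. It then has at least $0.01n-2$ repairs. Hence there are $O(w(x,y))$ good broken paths.

Now consider a broken path that is not good. Both $\bar d_S(q)$ and $\bar d_W(q')$ exceed $0.31n$, which forces $k=3$. The part of $q$ has at least $0.3n$ vertices in $S$, and the part of $q'$ has at least $0.3n$ vertices in $W$. These parts are therefore different, say $q\in X_1$ and $q'\in X_2$, and $|X_2\cap S|\le0.04n$.

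Read $S$ so that $q'$ follows $q$. There are at least $0.3n-1$ consecutive pairs $(z,z^+)$ with $z^+\in X_1$. From these, discard:

- the marked pair;
- at most $2|B|$ pairs with $z\in X_1$;
- at most $0.04n$ pairs with $z\in X_2$;
- at most $2\varepsilon n$ further pairs for which $qz$ or $q'z^+$ is not an edge.

At least $n/4$ pairs remain, and all have $z\in X_3$. For any of them, reverse the segment between $(q,q')$ and $(z,z^+)$. The result is a broken path with the same vertex set and marked pair, in which $z$ plays the role of $q'$. It is good, because $|X_3\cap S|\ge n/4$ gives $\bar d_W(z)\le0.1n$.

Each good broken path arises from at most $n$ such reversals, since one cut is on the unmarked side of $q$. So at least one fifth of all broken paths are good, and (3) follows. ∎

**Proof of Theorem 1.2(ii).** Suppose the theorem fails. Then there is a sequence of extremal graphs $G\not\cong T_k(n)$ with $n\to\infty$. By Lemma 3.1, $G$ differs in $o(n^2)$ pairs from a Turán graph with parts $V_1,\dots,V_k$. So there is a set $B_0$ of $o(n)$ vertices such that every vertex outside $B_0$ lies in $o(n)$ of these pairs.

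A greedy choice then gives the following property.

(∗) If the sets $Y_i\subseteq V_i\setminus B_0$ have size $\Omega(n)$, then $G$ contains a complete $k$-partite graph with $v(F)$ vertices in each $Y_i$.

Since $F$ has a critical edge, adding one edge inside a part of this graph creates a copy of $F$. So does adding a vertex adjacent to all of it.

Let $\eta=\varepsilon/(10C^2)$, with $C$ from Lemma 4.1. By (∗), each $v\in B_0$ has at most $\eta n$ neighbors in some $V_i$. Move $v$ to that part, and call the resulting parts $X_1,\dots,X_k$. They have size $n/k+o(n)$, and every vertex has at most $2\eta n$ neighbors in its own part.

Let $B$ be the set of vertices with more than $\varepsilon n$ non-neighbors outside their own part. Then $B\subseteq B_0$. Let $I$ be the set of edges of $G$ inside parts, and let $K$ be the complete $k$-partite graph with parts $X_i$.

**Claim 4.2.** *Every edge of $I$ meets $B$. Consequently, $|I|\le2\eta n|B|$.*

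*Proof.* Suppose $uv\in I$ with $u,v\in X_1\setminus B$. Then $u$ and $v$ have at least $(1/k-2\varepsilon-o(1))n$ common neighbors in $V_j\setminus B_0$ for each $j\ge2$. Apply (∗) to these sets and to $V_1\setminus(B_0\cup\{u,v\})$. Adding $u$ and $v$ to the first part gives a copy of $F$, a contradiction. ∎

**Claim 4.3.** *$B=\emptyset$.*

*Proof.* For each $v\in B$, choose $\lceil\varepsilon n/2\rceil$ edges of $K$ that are missing from $G$ and join $v$ to vertices outside $B_0$. Let $M$ be the set of chosen edges, so $|M|\ge\varepsilon n|B|/2$.

The graph $K+I-M$ contains $G$. Starting from it, add the edges of $M$ one at a time, and then delete those of $I$ one at a time. Every graph in this process is near-Turán. By Lemma 4.1,
$$\nu(C_\ell,K)\ge\nu(C_\ell,G)\Big(1-\frac{\ell}{Cn^2}\Big)^{-|M|}\Big(1-\frac{C\ell}{n^2}\Big)^{|I|}\ge\nu(C_\ell,G)\exp\Big(\frac{\ell}{n^2}\Big(\frac{|M|}{C}-2C|I|\Big)\Big).$$
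If $B\ne\emptyset$, the exponent is positive by the choice of $\eta$. Since $K$ is $F$-free, this contradicts the extremality of $G$. ∎

The two claims give $G\subseteq K$. By Lemma 4.1, every edge of $K$ lies in an $\ell$-cycle, so extremality forces $G=K$. The strict part of Lemma 2.2 then gives $G\cong T_k(n)$, a contradiction. ∎

## 5 Proof of Theorem 1.3

We follow the plan of [13]: bound the minimum degree, pass to a complete multipartite graph using Füredi's argument [6], and balance the parts. The idea of bounding the embeddings through a vertex by induction appears in [19]. To make the estimates depend only on the maximum degree, we work with a uniformly random embedding and use the vertex exchange of Sauer and Spencer [17].

Fix $D\ge1$ and $k\ge50D$. We prove the following by induction on $n$.

> If $H$ has order $n$ and maximum degree at most $D$, then $T=T_k(n)$ maximizes $\mathrm{emb}(H,\cdot)$ among $K_{k+1}$-free graphs of order $n$. It is the only maximizer if $H$ has an edge.

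This is clear if $n\le k$ or if $H$ has no edges. So assume that $n>k$ and $m=e(H)\ge1$, and let $G$ be a maximizer. Put
$$s=\lceil n/k\rceil-1,\qquad b=\lfloor5s/2\rfloor,\qquad\mu=2m/n^2.$$
Then
$$1\le Ds\le0.02n,\qquad Db\le0.05n,\qquad \mu s\le0.02.$$
Call a graph *$t$-dense* if its complement has maximum degree at most $t$. Thus $T$ is $s$-dense.

**Lemma 5.1.** *Let $J$ be a $t$-dense graph of order $n$, where $t\le b$. Let $H'$ be a spanning subgraph of $H$, and let $\varphi$ be a uniformly random embedding of $H'$ into $J$. Condition on the images of a set $U$ with $|U|<n-2Dt$. Let $u\notin U$ and $y\in V(J)$.*

*(a) $\Pr(\varphi(u)=y)\le1/(n-|U|-2Dt)$. In particular, this is at most $1.2/n$ if $|U|\le3$.*

*(b) Suppose that $|U|\le1$, $y\notin\varphi(U)$, and $y$ is adjacent to the image of every neighbor of $u$ in $U$. Then $\Pr(\varphi(u)=y)\ge0.88/n$.*

**Proof.** (a) Suppose $\varphi(u)=y$, and exchange the images of $u$ and some $a\notin U$. The result is an embedding unless one of two things happens:

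- $\varphi(a)$ is a non-neighbor of the image of a neighbor of $u$;
- some neighbor of $a$ is mapped to a non-neighbor of $y$.

Each excludes at most $Dt$ choices of $a$. The resulting embedding determines both $a$ and $\varphi$, so (a) follows.

(b) Exchange the images of $u$ and $a=\varphi^{-1}(y)$. By (a), some neighbor of $u$ is mapped to a non-neighbor of $y$ with probability at most $1.2Db/n\le0.06$.

Next condition on $a\ne u$ and on the image of a neighbor $a'\ne u$ of $a$. By (a), $\varphi(u)$ is a non-neighbor of $\varphi(a')$ with probability at most $1.2b/n$. Summing over $a'$ gives at most $0.06$.

So with probability at least $0.88$, the exchange gives an embedding that sends $u$ to $y$. Each such embedding arises from at most $n$ choices of $\varphi$. ∎

Embeddings into such a graph $J$ do exist. Add the edges of $H$ one at a time. By (a), each new edge is mapped to a non-edge with probability less than $1$.

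**Claim 5.2.** *$G$ is $b$-dense.*

*Proof.* Put $L=\mathrm{emb}(H,T)$, so $L\le\mathrm{emb}(H,G)$. Let $z$ lie in a largest part of $T$, so that $T-z=T_k(n-1)$. Obtain $T^+$ from $T$ by adding the $s$ missing edges at $z$. Obtain $H_a$ from $H$ by deleting the edges at $a$. Write $d(a)$ for the degree of $a$ in $H$.

*Estimates in the Turán graph.* For $s$-dense graphs and $|U|\le1$, the bound in Lemma 5.1(a) is at most $1/(0.94n)$. So a random embedding of $H_a$ into $T^+$ maps an edge of $H$ at $a$ to a non-edge with probability at most $1.07d(a)s/n$. It uses one of the added edges with probability at most $1.14\mu s$. If neither happens, it embeds $H$ into $T$. The two probabilities sum to less than $0.045$, so
$$\mathrm{emb}(H_a,T^+)\le L\big(1+1.05(1.07d(a)s/n+1.14\mu s)\big).$$
Summing over $a$, and applying the same argument to $H$ itself, gives
$$\sum_a\mathrm{emb}(H_a,T^+)\le L(n+2.33\mu sn),\qquad\mathrm{emb}(H,T^+)\le L(1+1.2\mu s).\tag{4}$$

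Similarly, let $H'$ be $H$ with the edges at two vertices $u,u'$ deleted. Then $\mathrm{emb}(H',T)\le L/(1-0.043)$. Prescribe the images of $u$ and $u'$ so that the remaining graph is $T_k(n-2)$. Lemma 5.1(a) gives
$$\mathrm{emb}(H-u-u',T_k(n-2))\le1.14n^{-2}\,\mathrm{emb}(H',T)\le1.2L/n^2.\tag{5}$$

*Estimates in $G$.* Let $\varphi$ be a uniformly random embedding of $H$ into $G$, and put $q_u=\mathrm{emb}(H-u,T-z)/L$. By induction, $\Pr(\varphi(u)=y)\le q_u$ for all $y$. Summing over $y$ gives $q_u\ge1/n$.

By (4), $\sum_uq_u\le1+1.2\mu s$, while $\sum_u\Pr(\varphi(u)=y)=1$. Hence, for every $y$,
$$\sum_ud(u)\Pr(\varphi(u)=y)\ge\frac{2m}{n}-1.2D\mu s\ge0.976\mu n.\tag{6}$$
By induction and (5), any two distinct vertices of $H$ have prescribed images with probability at most $1.2/n^2$.

Suppose that a vertex $x$ of $G$ has a set $S$ of $b+1$ non-neighbors, with $x\notin S$. Let $E_u$ be the event that some neighbor of $u$ is mapped into $S$. Bonferroni's inequality and (6) give
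$$\sum_u\Pr(E_u)\ge0.976(b+1)\mu n-\sum_u\binom{d(u)}2\frac{1.2(b+1)b}{n^2}\ge0.946(b+1)\mu n>2.36\mu sn.\tag{7}$$

For an upper bound, fix $u$ and $a$. Take an embedding $\varphi$ that satisfies $E_u$ and $\varphi(a)=x$, and exchange the images of $u$ and $a$. The resulting bijection sends $u$ to $x$ and embeds $H_a-u$ into $G-x$. It is not an embedding of $H$, because a neighbor of $u$ is still mapped into $S$. By induction,
$$\#\{\varphi:E_u,\ \varphi(a)=x\}+\#\{\varphi:\varphi(u)=x\}\le\mathrm{emb}(H_a-u,G-x)\le\mathrm{emb}(H_a-u,T-z).$$
Summing over $u$ and $a$ gives
$$\mathrm{emb}(H,G)\Big(\sum_u\Pr(E_u)+n\Big)\le\sum_a\mathrm{emb}(H_a,T^+).$$
By (4), $\sum_u\Pr(E_u)\le2.33\mu sn$. This contradicts (7). ∎

**Claim 5.3.** *$G$ is complete multipartite with at most $k$ parts.*

*Proof.* We use the partition of Erdős [3], with the count from [6]. Set $W_1=V(G)$. While $W_i\neq\emptyset$, choose a vertex of maximum degree in $G[W_i]$. Let $W_{i+1}$ be its neighborhood in $W_i$, and put $V_i=W_i\setminus W_{i+1}$. The chosen vertices form a clique, so there are at most $k$ parts $V_i$. By Claim 5.2, each has size at most $b+1$.

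Let $K$ be the complete multipartite graph with these parts. Put $I=E(G)\setminus E(K)$ and $M=E(K)\setminus E(G)$. A vertex of $V_i$ has at most as many neighbors in $V_i$ as it has non-neighbors in $W_{i+1}$. Hence $2|I|\le|M|$.

Pass from $G$ to $K$ by adding the edges of $M$ one at a time and then deleting those of $I$. Every intermediate graph contains $G$ or $K$, so it is $b$-dense. In such a graph, sum the bounds of Lemma 5.1 over the $2m$ oriented edges of $H$. This shows that the proportion of embeddings using a given edge lies between $0.77\mu$ and $1.44\mu$. Therefore
$$\mathrm{emb}(H,K)\ge\mathrm{emb}(H,G)\,(1-0.77\mu)^{-|M|}(1-1.44\mu)^{|I|}.$$
Since $\mu\le0.02$, we have $(1-0.77\mu)^2<1-1.44\mu$. The maximality of $G$ now forces $M=\emptyset$, and hence $G=K$. ∎

Regard $G$ as having exactly $k$ parts, some possibly empty. The next claim completes the proof. Its proof replaces the exchange of paired vertices used in [13, 21] by a local exchange along Kempe chains.

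**Claim 5.4.** *The part sizes of $G$ differ by at most one.*

*Proof.* Suppose that two parts satisfy $|X|\ge|Y|+2$, and recall that $|X|\le b+1$. Write $X=\{z\}\cup X_0\cup X_1$ as a disjoint union with $|X_0|=|Y|$, so that $X_1\ne\emptyset$. Obtain $G'$ from $G$ by moving $z$ to $Y$. Obtain $J$ from $G$ by joining $z$ to all other vertices.

Fix $u\in V(H)$, and let $\varphi$ be a uniformly random embedding of $H$ into $J$ with $\varphi(u)=z$. Put $Z=\varphi(N_H(u))$. Then $\varphi$ embeds $H$ into $G$ exactly when $Z$ avoids $X_0\cup X_1$. It embeds $H$ into $G'$ exactly when $Z$ avoids $Y$. We will show that
$$\Pr(Z\text{ avoids }Y)-\Pr(Z\text{ avoids }X_0\cup X_1)\ge0.7\,d(u)|X_1|/n.\tag{8}$$
Summing the corresponding counts over $u$ then gives $\mathrm{emb}(H,G')>\mathrm{emb}(H,G)$, a contradiction.

Match $X_0$ with $Y$ to form $|Y|$ pairs. Call two pairs *linked* if an edge of $\varphi(H)$ joins them. Let $R$ be the union of all pairs that can be reached through links from a pair meeting $Z$. Call $\varphi$ *blocked* if $Z$ avoids $X_0\cup X_1$ and $\varphi(H)$ has an edge between $R\cap Y$ and $X_1$.

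Suppose that $Z$ avoids $X_0\cup X_1$ and $\varphi$ is not blocked. Exchange the two vertices of every pair in $R$. This gives an embedding into $J$ for which $Z$ avoids $Y\cup X_1$. The links and the set $R$ are unchanged, so the operation is injective. The left side of (8) is therefore at least
$$\Pr(Z\text{ avoids }Y\text{ and meets }X_1)-\Pr(\varphi\text{ is blocked}).$$

For the first term, consider the events that one prescribed neighbor of $u$ has a prescribed image in $X_1$, while all other neighbors of $u$ avoid $X_1\cup Y$. These events are disjoint, and $|X_1\cup Y|\le b$. By Lemma 5.1, the first term is at least
$$d(u)|X_1|\cdot\frac{0.88}{n}\Big(1-\frac{1.2Db}{n}\Big)\ge\frac{0.82\,d(u)|X_1|}{n}.$$

If $\varphi$ is blocked, there is a chain of distinct, consecutively linked pairs. The $Y$-vertex of the first pair lies in $Z$, and the $Y$-vertex of the last is joined to $X_1$ in $\varphi(H)$. We bound the expected number of such chains, revealing the preimages of each pair when it is reached.

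Only vertices mapped into $X\cup Y$ are ever revealed, and $|X\cup Y|\le2b+2\le0.14n$. So Lemma 5.1(a) bounds each conditional probability by $\theta=1.32/n$. The steps of the chain contribute the following factors:

- the first pair contributes at most $d(u)b\theta$;
- each further pair contributes at most $2Db\theta$, from the choices of a preimage in the current pair, one of its neighbors, and a vertex on the opposite side;
- the final edge to $X_1$ contributes at most $D|X_1|\theta$.

Since $Db\theta\le0.066$, we obtain
$$\Pr(\varphi\text{ is blocked})\le d(u)|X_1|\theta\cdot\frac{Db\theta}{1-2Db\theta}\le\frac{0.11\,d(u)|X_1|}{n}.$$
This proves (8), and hence the claim. ∎

Thus $G\cong T_k(n)$. This completes the induction and the proof of Theorem 1.3. ∎

## 6 Conclusion

Corollary 1.4 leaves only finitely many triples $(n,k,\ell)$ undecided, all with $3\le k\le99$. We have not settled these, and our proof does not give an explicit value of $n_0$. We expect that there are no exceptions.

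**Conjecture 6.1.** *For all $k\ge3$ and $3\le\ell\le n$, we have $\mathrm{ex}(n,C_\ell,K_{k+1})=\nu(C_\ell,T_k(n))$.*

Arman, Gunderson and Tsaturian [2] asked whether the Turán graph has the most cycles among $K_{k+1}$-free graphs. Summing Corollary 1.4 over $\ell$ answers this affirmatively for every $n$ when $k\ge100$.

The linear dependence on $\Delta$ in Theorem 1.3 is necessary. A complete $k$-partite graph with parts of size $x_in$ contains $\big(\sum_ix_i(1-x_i)^\Delta+o(1)\big)n^{\Delta+1}/\Delta!$ copies of the star $K_{1,\Delta}$. The function $x(1-x)^\Delta$ is strictly convex near $1/k$ when $2\le k<(\Delta+1)/2$. In that range, $T_k(n)$ is not extremal for large $n$.

Lidický and Murphy [12] conjectured that $T_k(n)$ is extremal for $H$ whenever $k\ge v(H)$. This is a quantitative form of a conjecture of Gerbner and Palmer [8]. Theorem 1.3 confirms it for every $H$ with $\Delta(H)\le v(H)/50$, and Theorem 1.2 confirms it for cycles when $n$ is large. The general case remains open, and our results suggest a stronger statement.

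**Question 6.2.** *Is $T_k(n)$ extremal for $\mathrm{ex}(n,H,K_{k+1})$ whenever $k\ge\Delta(H)+1$ and $n$ is sufficiently large?*
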